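\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Asymptotic degree statistics in a unified model of growing and merging networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The network model of Thurner, Kyriakopoulos and Tsallis combines preferential attachment in $d$ dimensions, weighted by distance to the power $-\alpha_A$, with the merging of nodes at relative rate $1/\lambda$. Its simulated degree distributions have been fitted by $q$-exponentials. Three results on large networks are proved here. For random merging and $\alpha_A=d$, the degree distribution converges to an explicit law with $P(\ge k)\sim 2(1+1/\lambda)(1+2/\lambda)^2k^{-2}$, so that $q=4/3$ whatever the merging rate and the spatial density. For random merging and $\alpha_A>d$, the tail lies between two stretched exponentials of exponent $1-d/\alpha_A$, which excludes every value of $q$. For distance-dependent merging in a bounded domain, the largest degree is at least a power of the network size if $\alpha_A<d$, and at most a power of its logarithm if $\alpha_A>d$.
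\end{abstract}

\maketitle

\section{Introduction}

In nonextensive statistical mechanics \cite{tsallis} the Boltzmann factor is replaced by the $q$-exponential
\begin{equation}
e_q^{-x}=[1+(q-1)x]_+^{-1/(q-1)} ,
\end{equation}
which for $q>1$ decays as a power law. This has made it a popular description of degree distributions. Preferential attachment \cite{BA}, with its $k^{-3}$ tail, corresponds to $q=4/3$.

Soares et al.\ \cite{soares} fitted $q$-exponentials to networks in which attachment is also weighted by Euclidean distance, as $r^{-\alpha_A}$. Similar fits describe networks whose nodes merge \cite{kim}, when the partner is weighted by graph distance to the power $-\alpha_M$ \cite{gas}. Thurner, Kyriakopoulos and Tsallis \cite{TKT} joined the two mechanisms, with one merger for every $\lambda$ growth steps. From simulations, mostly of $10^3$ nodes, they reported $q>1$ throughout their parameter range, with $q$ decreasing in $\alpha_A$, $\alpha_M$ and $\lambda$. Larger simulations without merging, in dimensions $d\le4$, suggested $q=4/3$ up to $\alpha_A=d$ and a smooth decrease towards $1$ beyond \cite{brito}.

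Analytical work has treated the two mechanisms separately. Alava and Dorogovtsev \cite{AD} studied rate equations for merging combined with uniform, nonspatial attachment. Spatial attachment without merging, simulated by Manna and Sen \cite{MS}, has been analyzed for independently placed nodes. For $\alpha_A<d$ it gives the Barab\'asi--Albert law in homogeneous spaces \cite{J10}, but in general the exponent depends on the density \cite{FC,J13,balister}. For $\alpha_A>d$, Jordan and Wade \cite{JW} proved the tail bound $Ce^{-k^\gamma}$ for every $\gamma<(\alpha_A-d)/(2\alpha_A-d)$, and left its sharpness open. Balister et al.\ \cite{balister} argued that a node of degree $k$ gains links at a rate proportional to $k^{d/\alpha_A}$, and so predicted the tail $\exp(-Ak^{1-d/\alpha_A})$. That exponent and the picture behind it are theirs. They also report a rigorous proof of the transition at $\alpha_A=d$, in a supplement that I have not been able to consult.

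The aim of this paper is to determine the asymptotics when both mechanisms act together. A merger adds two degrees, moves a hub to a new place and leaves a hole behind, so the results above do not apply. For random merging I solve the model exactly at $\alpha_A=d$, a case that to my knowledge was open even without merging, and prove matching tail bounds for $\alpha_A>d$. Both results allow the barycentric placement of \cite{TKT}. In a bounded domain I also locate the transition in the size of the hubs for every finite $\alpha_M$.

\section{Model}

\subsection{Network model}

Write $s=\alpha_A$ and $\mu=1/\lambda$, with $0<\lambda\le\infty$. At step $t=1,2,\dots$ a node named $t$ is placed at $X_t\in\mathbb{R}^d$. For $t\ge2$ it links to one existing node $v$, chosen with probability
\begin{equation}
\frac{k_v|X_t-X_v|^{-s}}{D_t(X_t)},\qquad D_t(x)=\sum_v k_v|x-X_v|^{-s},
\end{equation}
where $k_v$ is the current degree of $v$.

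At a fixed set of steps, not including the first three, a merger precedes the birth. A node $i$ is chosen uniformly, and a node $j\ne i$ with probability
\begin{equation}
p^M_{ij}=d_{ij}^{-\alpha_M}\Big/\sum_{l\neq i}d_{il}^{-\alpha_M},
\end{equation}
where $d_{ij}$ is the graph distance. Node $i$ keeps its name and position and takes over the links of $j$, which disappears. Loops and duplicate links are erased.

There are $\lambda$ ordinary steps per merging step, in the sense that the number of nodes after step $t$ is
\begin{equation}
N_t=\beta t+O(1),\qquad \beta=1/(1+\mu).
\end{equation}
The network stays connected, and its total degree is at most $2t$.

Given the past, $X_t$ has density $f_t=g(\cdot-B_t)$. Two placements are considered.

\emph{Barycentric placement.} Here $B_t$ is the barycenter of the existing nodes, with $B_1=0$. The density $g$ is almost everywhere continuous, has mean zero, and has a finite $p$th moment for some $p\in(1,2]$. An isotropic law with radial density $\propto r^{-\alpha_G}$ on $r\ge1$ qualifies if $\alpha_G>2$. It qualifies for every $\alpha_G$ once it is cut off at a finite radius, as normalization requires when $\alpha_G\le1$.

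\emph{Bounded placement.} Here $B_t=0$. The density $g$ is supported on a compact convex set $S$ with nonempty interior, and is bounded away from $0$ and $\infty$ on $S$.

In both cases there is a constant $\Gamma$ such that $g$-almost every point has a neighborhood on which $0<\sup g\le\Gamma\inf g$.

\subsection{Particular instances}

Barycentric placement gives the model of \cite{TKT}, with one node and one link per step as in their simulations. Its limit $\lambda=\infty$ is the model of \cite{soares,brito}. Bounded placement with $\lambda=\infty$ is the model of \cite{JW}. The case $\alpha_M=0$ will be called \emph{random merging}. The nongrowing limit $\lambda=0$ \cite{kim,gas} is not treated.

\section{Nonextensive characterization of the tail}

Let $P_n(k)$ and $P_n(\ge k)$ be the fractions of nodes with degree equal to $k$ and at least $k$ after $n$ steps. If a distribution is proportional to $e_q^{-(k-1)/\kappa}$ with $1<q<2$, its cumulative distribution satisfies
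\begin{equation}
P(\ge k)\sim {\rm const}\times k^{-1/(q_c-1)},\qquad q_c=1/(2-q).
\end{equation}
For $q=1$ the tail is exponential, and for $q<1$ the support is bounded. A cumulative tail $k^{-2}$ therefore fixes $q=4/3$ and $q_c=3/2$. A tail lighter than every power and heavier than every exponential is compatible with no $q$.

\section{Results}

Below, $c$ and $C$ are positive constants that depend only on the model and may change from line to line. For $s>d$ put $\theta=d/s$. The volume of the unit ball is $v_d$.

\begin{theorem}\label{critical}
Let $\alpha_M=0$ and $\alpha_A=d$, with either placement and any $\lambda$. Then $P_n(k)\to p_k$ in probability for each $k\geq1$, where
\begin{equation}\label{rec}
(k+2+4\mu)p_k=(k-1)p_{k-1}+2(1+\mu)\delta_{k1}+2\mu\sum_{l=1}^{k-1}p_lp_{k-l}.
\end{equation}
The $p_k$ sum to one, and $\sum_{l\ge k}p_l\sim2(1+\mu)(1+2\mu)^2k^{-2}$.
\end{theorem}

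For $\mu=0$ this is $p_k=4/[k(k+1)(k+2)]$.

\begin{theorem}\label{short}
Let $\alpha_M=0$ and $\alpha_A>d$, with either placement and any $\lambda$. Then for all $k\ge1$,
\begin{equation}
ce^{-Ck^{1-\theta}}\le\liminf_{n\to\infty}\E P_n(\ge k)\le\limsup_{n\to\infty}\E P_n(\ge k)\le Ce^{-ck^{1-\theta}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{hubs}
Take bounded placement, any $\lambda$ and any $0\le\alpha_M<\infty$. With probability tending to one, the largest degree after $n$ steps is at least $n^c$ if $\alpha_A<d$, and at most $(\ln n)^{(4+3\alpha_M)/(1-\theta)}$ if $\alpha_A>d$.
\end{theorem}

\subsection{The barycenter}

Under random merging the list of merging pairs, called the \emph{genealogy}, can be drawn first. Conditioning on it leaves $f_t$ as the density of $X_t$ given the past.

\begin{lemma}\label{bary}
Let $\alpha_M=0$. Almost surely $B_t$ converges, $f_t$ converges in $L^1$ to a translate $f_\infty$ of $g$, and the empirical distribution of the node positions converges weakly to $f_\infty$.
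\end{lemma}

\noindent\emph{Proof.} Neither a centered birth nor the removal of a uniform node changes the mean of the barycenter, so $B_t$ is a martingale. For barycentric placement let $b_t=\max_{l\le t}\E|B_l|^p$. The removal time of a node is independent of its position, so $\E|B_{t+1}-B_t|^p\le C(1+b_t)t^{-p}$.

Martingale differences satisfy $\E|\sum Y_l|^p\le2\sum\E|Y_l|^p$ for $1\le p\le2$ \cite{BE}. Hence $b_{t+1}\le C\sum_{l\le t}(1+b_l)l^{-p}$, and $b_t$ is bounded by Gronwall's inequality. Thus $B_t$ converges, and so does $f_t$, because translation is continuous in $L^1$.

For the last claim, condition on the genealogy and sum a bounded test function over the nodes present at step $t$. Azuma's inequality and the Borel--Cantelli lemma show that this sum is within $o(t)$ of the sum of its conditional means. $\square$

\subsection{The critical point: proof of Theorem \ref{critical}}

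The proof derives rate equations for small cells of space, each with an unknown attachment rate, and then shows that all these rates equal $1/2$. A Lyapunov function plays a related role in \cite{J13}.

Put $h=\ln n$, $T=\lceil\sqrt n\rceil$ and $f=f_T$. By Lemma \ref{bary}, $\sup_{t\ge T}\|f_t-f\|_1\to0$. The estimates below hold in probability, uniformly over the choice of $t\in[\epsilon n,n]$, for any fixed $\epsilon>0$.

Divide space into cubic cells $\Delta$ of volume $h/n$, and keep those within distance $h^{1/(2d)}$ of $B_T$. They number $O(n/\sqrt h)$ and carry $f$-mass $1-o(1)$. Consider any family of counts indexed by these cells whose total absolute change per step is bounded. By the Doob and Cauchy--Schwarz inequalities, their martingale parts satisfy
\begin{equation}\label{mart}
\E\sum_\Delta\sup_{T\le t\le n}|M_\Delta(t)|\le C\big(n\cdot n/\sqrt h\big)^{1/2}=o(n).
\end{equation}
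Applying this, given the genealogy, to the births of the nodes present at step $t$ shows that the cell populations obey
\begin{equation}\label{counts}
\sum_\Delta|n_\Delta(t)-\beta tf(\Delta)|=o(n).
\end{equation}

\emph{Step 1: attachment rates.} Let $J(z)=|z|^{-d}/(v_dh)$ for $h^2/n\le|z|^d\le1/h$, and $J=0$ otherwise. Its integral is at most $1$ and tends to $1$, so $\|J*f-f\|_1\to0$. A shift by a cell diameter changes $J$ by $o(1)$ in $L^1$.

Define the truncated normalization $D^\circ_t(x)=v_dh\sum_vk_vJ(x-X_v)$. Using $k_v\ge1$ and Eq.~(\ref{counts}),
\begin{equation}\label{D0}
\int D_t^\circ\,dx\le2v_dht,\qquad
\frac{D_t^\circ(x)}{v_dht}\ge\frac1t\sum_vJ(x-X_v)=\beta f(x)+o_{L^1}(1).
\end{equation}
The points $x$ with $|x-X_v|^d<1/(nh)$ for some $v$ have total volume at most $v_d/h$. The other distances omitted from $J$ contribute $O(t\ln h)$ to the integral of $D_t$ over any ball of fixed radius. Thus $(D_t-D_t^\circ)/(ht)\to0$ in $f$-measure.

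It follows that there is a set $\mathcal A_t$, determined before $X_t$ is drawn, with $f(\mathcal A_t)\to1$ and, uniformly on $\mathcal A_t$,
\begin{equation}
f_t/f\to1,\qquad D_t/D_t^\circ\to1,\qquad \psi_t:=v_dht\,f_t/D_t\le2/\beta .
\end{equation}
Call the new link \emph{regular} if $X_t\in\mathcal A_t$ and its length lies in the range where $J>0$. This has probability $1-o(1)$. A regular link goes to $v$ with probability $k_v\varphi_t(X_v)/t$, where $\varphi_t=J*(\psi_t1_{\mathcal A_t})$.

The function $\varphi_t$ is at most $2/\beta$ and varies by $o(1)$ within a cell. Moreover, by Cauchy--Schwarz and Eq.~(\ref{D0}),
\begin{equation}\label{half}
\int f\varphi_t=v_dht\int_{\mathcal A_t}\frac{f^2}{D_t^\circ}+o(1)
\ge\frac{v_dht\,f(\mathcal A_t)^2}{\int D_t^\circ}+o(1)\ge\frac12-o(1).
\end{equation}

\emph{Step 2: erased links.} A merger erases a link only if $i$ and $j$ are adjacent or share a neighbor. This has probability at most $\sum_vk_v^2/[N_t(N_t-1)]$.

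For any $r>0$, the probability of linking to $v$ is at most the $f_t$-mass of the ball of radius $r$ about $X_v$, plus $\int\min(1,2tr^{-d}/D_t)f_t$. By Eq.~(\ref{D0}), $D_t/t\to\infty$ in $f$-measure. Hence the largest linking probability $p^*_t$ tends to zero. The mean increment of $\sum_vk_v^2$ is at most $C$ from a merger and $2+4tp_t^*$ from a link. So $\E\sum_vk_v^2=o(t^2)$, and an erasure has probability $o(1)$.

\emph{Step 3: rate equations.} Let $n_{\Delta,k}$ count the nodes of degree $k$ in $\Delta$, and let $\varphi_t(\Delta)$ be the value of $\varphi_t$ at the center of $\Delta$. The conditional mean increment of $n_{\Delta,k}$ is
\begin{equation}
f(\Delta)\delta_{k1}+\frac{\varphi_t(\Delta)}{t}\big[(k-1)n_{\Delta,k-1}-kn_{\Delta,k}\big]
+\frac{1_{\{t\ {\rm merging}\}}}{N_t}\Big[\sum_{l<k}n_{\Delta,l}P_{t-1}(k-l)-2n_{\Delta,k}\Big],
\end{equation}
up to errors whose absolute values sum over $\Delta$ to $o(1)$.

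Put $\tau=\ln(t/n)$ and $\pi_k=n_{\Delta,k}/[\beta tf(\Delta)]$, and pick a cell with probability proportional to $f(\Delta)$. By Eqs.~(\ref{mart}) and (\ref{counts}), each of the paths $\pi_k(\tau)$ and $\int_0^\tau\varphi$ is, on compact intervals, within $o(1)$ of a uniformly bounded and uniformly Lipschitz path. Their joint laws, given the history of the network, therefore form a tight sequence of random measures.

Take any subsequential limit, and write $\langle\cdot\rangle$ for the average over paths in one realization of it. Almost every path satisfies, on $-\infty<\tau\le0$,
\begin{equation}\label{ode}
\pi_k'=\varphi\,[(k-1)\pi_{k-1}-k\pi_k]+(1+\mu)(\delta_{k1}-\pi_k)+\mu\big[(\pi*\langle\pi\rangle)_k-\pi_k\big].
\end{equation}
By Eq.~(\ref{half}), $\langle\varphi\rangle\ge1/2$ for almost every $\tau$. Since the total degree is at most $2t$, we have $\sum_k\pi_k=1$, and the local mean degree $\bar k=\sum_kk\pi_k$ satisfies $\bar k\geq1$ and $\langle\bar k\rangle\le m:=2(1+\mu)$.

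\emph{Step 4: all rates equal $1/2$.} Apply Eq.~(\ref{ode}) to $\sum_k\min(k,K)\pi_k=K-\sum_{k<K}(K-k)\pi_k$, integrate, and let $K\to\infty$. Monotone convergence gives
\begin{equation}\label{mean}
\bar k'=\varphi\bar k+(1+\mu)(1-\bar k)+\mu\langle\bar k\rangle .
\end{equation}
The function $G=\langle\ln(\bar k/m)\rangle$ takes values in $[-\ln m,0]$. By Jensen's inequality, $\langle\bar k\rangle\langle1/\bar k\rangle\ge1$ and $\langle1/\bar k\rangle\ge e^{-G}/m$. Hence
\begin{equation}
G'=\langle\varphi\rangle+(1+\mu)\big(\langle1/\bar k\rangle-1\big)+\mu\langle\bar k\rangle\langle1/\bar k\rangle
\ge\tfrac12(e^{-G}-1)\ge-\tfrac12G .
\end{equation}
Thus $e^{\tau/2}G$ is nondecreasing, nonpositive, and tends to $0$ as $\tau\to-\infty$. So $G\equiv0$. Strict concavity of the logarithm forces $\bar k=m$ on almost every path, and Eq.~(\ref{mean}) then gives $\varphi=1/2$.

Averaging Eq.~(\ref{ode}) now gives a triangular system for $\langle\pi_k\rangle$ with negative diagonal coefficients. By induction on $k$, its only solution that stays bounded as $\tau\to-\infty$ is the stationary one, Eq.~(\ref{rec}). All subsequential limits agree, so $P_n(k)\to p_k$ in probability. The limit has total mass $1$ and mean $m$.

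\emph{Step 5: the tail.} Let $\bar p_k=\sum_{l\ge k}p_l$ and $W(x)=\sum_k\bar p_k(1-x)^{k-1}$, so that $W(0+)=m$. Equation (\ref{rec}) gives the first identity below, and differentiation gives the second:
\begin{align}
x(1-x)W'&=(1+x)W-m+2\mu xW^2,\\
x(1-x)W''&=W+2\mu W^2+(3+4\mu W)\,xW' .
\end{align}
As $x\downarrow0$, the first shows that $xW'\to0$. The second then shows that $xW''\to b:=m+2\mu m^2=2(1+\mu)(1+2\mu)^2$.

The Hardy--Littlewood Tauberian theorem \cite{feller} states that $a_k\ge0$ and $\sum a_kz^k\sim b/(1-z)$ imply $\sum_{k\le K}a_k\sim bK$. Hence $\sum_{k\le K}k^2\bar p_k\sim bK$. Since $\bar p_k$ is monotone, $\bar p_k\sim b/k^2$. $\square$

\subsection{Short-range attachment: three lemmas}

In this and the next two subsections, $\alpha_M=0$ and $s>d$.

Choose a uniform node after step $n$. Its \emph{cluster} consists of itself and all nodes that it has absorbed, directly or indirectly. Let $e_u$ be the step at which a member $u$ was absorbed, with $e_u=n$ for the chosen node. Put $\Lambda=\sum_u[1+\ln(e_u/u)]$, summed over the cluster.

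\begin{lemma}\label{tree}
$\limsup_n\Pr(\Lambda>L)\le Ce^{-cL}$.
\end{lemma}

\noindent\emph{Proof.} Trace the cluster backwards, as is customary in population genetics. Let $A_t$ be the number of its members present after step $t$. By symmetry, given $(A_l)_{l\ge t}$ and the first $t$ steps, these members form a uniform subset of size $A_t$. The subset contains the newborn with probability $A_t/N_t$, which lowers $A_{t-1}$ by one. At a merging step it contains the merged node with the same probability, which raises $A_{t-1}$ by one.

In the time $\ln(n/t)$ this chain converges to a linear birth and death process with birth rate $\mu$ and death rate $1+\mu$. Correspondingly, $\Lambda$ converges in law to the total number of individuals plus their total lifetime. The jump chain is a random walk with negative drift, so the number of jumps has an exponential tail. Each jump contributes an independent exponential variable of rate $1+2\mu$ to the total lifetime. $\square$

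\medskip
The next lemma allows a few positions to be fixed in advance, although the barycenter moves. Write $\frac12Q$ for the cube concentric with $Q$ and of half its side.

\begin{lemma}\label{pin}
Fix $\epsilon>0$ and $L$. There are $\delta>0$ and $T\le T'$, independent of $n$, with the following property. Let $U$ be a set of at most $L$ names greater than $T'$, determined by the genealogy and by independent randomness. Up to an error $O(\epsilon)$ in total variation, the process can be replaced by a \emph{pinned} process in which the positions $x_u$, $u\in U$, are drawn at step $T$. In it, each of the following has probability $1-O(\epsilon)$.

(i) The cubes $Q_u$ with center $x_u$ and side $\delta$ are disjoint and contain none of $X_1,\dots,X_T$. There are numbers $a_u\ge\delta$ such that $a_u\le f_t\le\Gamma a_u$ on $Q_u$ for all $t>T$, $t\notin U$. This event and the $a_u$ are determined at step $T$.

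(ii) For all $t\in[T',n]\setminus U$, $u\in U$ and $y\in\frac12Q_u$,
\begin{equation}\label{far}
\int_{x\notin Q_u}|x-y|^{-s}\frac{f_t(x)}{D_t(x)}\,dx\le\frac\epsilon t .
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Choose $\delta_0$ so small that two conditions hold. First, shifts by at most $\delta_0$ change $g$ by at most $\epsilon/L$ in $L^1$. Second, with probability at least $1-\epsilon/L$, on the ball of radius $2\delta_0$ about a sample from $g$ one has $\inf g\ge\delta_0$ and $\sup g\le\Gamma\inf g$. By Lemma \ref{bary}, choose $T$ so that $\sup_{t\ge T}|B_t-B_T|\le\delta_0$ with probability at least $1-\epsilon$.

In the pinned process, draw the $x_u$ independently from $f_T$. When placing any other node after step $T$, replace $B_t$ by $B_T$ if they differ by more than $\delta_0$. A stepwise maximal coupling with the original process fails with probability $O(\epsilon)$. For small $\delta$, property (i) and the bounds $|x_u|\le1/\delta$ hold with probability $1-O(\epsilon)$.

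In Eq.~(\ref{far}) we then have $|x-y|^{-s}\le C_\delta(1+|x|)^{-s}$. In the original process, half of the nodes eventually lie in one fixed ball, so $t(1+|x|)^{-s}/D_t(x)$ is almost surely bounded, uniformly in $x$ and large $t$. It tends to zero for $f_\infty$-almost every $x$, because
\[
\liminf_t D_t(x)/N_t\ge\int|x-z|^{-s}f_\infty(z)\,dz=\infty .
\]
Its integral against $f_t$ therefore tends to zero almost surely. Taking $T'$ large gives (ii). $\square$

\medskip
On the event (i), put $a(x)=a_u$ on $Q_u$ and $a(x)=0$ elsewhere, and let $d\nu=a(x)\,dx$. Condition on the genealogy and on the history up to some step $\geq T$. Let $\mathcal P$ be the positions of $w$ specified later nodes, none of them in $U$, and put
\[
R(x)=\min\{{\rm dist}(x,\mathcal P),\,\delta\sqrt d\}.
\]
While these $w$ nodes are present and $Q_u$ contains some node, $D_t\ge R^{-s}$ on $Q_u$. The third lemma controls the effect of holes in $\mathcal P$.

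\begin{lemma}\label{holes}
For every function $H\ge0$ fixed by the conditioning,
\begin{equation}\label{holeeq}
\E\exp\Big\{\frac w2\int\min(1,HR^s)\,d\nu\Big\}\le\exp\Big\{Cw\int\min\big(1,H(wa)^{-s/d}\big)\,d\nu\Big\},
\end{equation}
where $C$ depends only on $d$ and $s$.
\end{lemma}

\noindent\emph{Proof.} By (i), a set $E$ is free of $\mathcal P$ with probability at most $e^{-w\nu(E)}$. Almost every $x\in Q_u$ lies in a unique maximal empty dyadic subcube $\Delta$ of $Q_u$. With $V_\Delta=w\nu(\Delta)$,
\[
R(x)\le2\,{\rm diam}\,\Delta=2\sqrt d\,\big(V_\Delta/(wa)\big)^{1/d}.
\]
The cubes with $V_\Delta<1$ thus contribute at most an exponent of the form on the right of Eq.~(\ref{holeeq}).

For $V_\Delta\ge1$ put $b_\Delta=w\int_\Delta\min\{1,H(2\,{\rm diam}\,\Delta)^s\}\,d\nu\le V_\Delta$. Expand the product of $1+(e^{b_\Delta/2}-1)$ over the maximal empty cubes. Each term corresponds to a family of disjoint cubes, which is empty with probability at most $\prod e^{-V_\Delta}$. The mean of the product is therefore at most
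\[
\prod_\Delta\big[1+(e^{b_\Delta/2}-1)e^{-V_\Delta}\big]\le\exp\sum_\Delta b_\Delta e^{-V_\Delta/2},
\]
where $\Delta$ now runs over all dyadic subcubes with $V_\Delta\ge1$. Finally, $b_\Delta\le CV_\Delta^{s/d}\,w\int_\Delta\min(1,H(wa)^{-s/d})\,d\nu$. The sum of $V_\Delta^{s/d}e^{-V_\Delta/2}$ over the cubes containing a given point is bounded, since their volumes form a geometric sequence. $\square$

\subsection{Upper bound in Theorem \ref{short}}

Fix $k$ and put $L=c_0k^{1-\theta}$, with $c_0\le1/4$ to be chosen. By Lemma \ref{tree} it suffices to treat the event $\Lambda\le L$. On it the cluster $U$ has at most $L$ members. All of them are born after step $ne^{-L}-1$, because their lifetimes cover $[\min U,n]$. Pin $U$, and assume (i).

Call the steps $2^r<t\le2^{r+1}$ \emph{epoch} $r$. Let $U_r$ be the members of $U$ that can receive a link during it. Then $\sum_r|U_r|\le2\Lambda\le2L$.

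A node born in epoch $r-1$ survives through epoch $r$ with probability at least $c$. These survival events have nonpositive pair correlations, since $1-2/N\le(1-1/N)^2$. By Chebyshev's inequality, with probability $1-o(1)$ each of the $O(L)$ relevant epochs has $w_r\ge c2^r$ such survivors outside $U$. Condition on such a genealogy, and let $R_r$ be the function $R$ built from these survivors.

The final degree is at most $|U|$ plus the number of links received by members of $U$. Stop when this sum reaches $k$, or when Eq.~(\ref{far}) fails. Until then, the members present have total degree below $k$. Received links are of three kinds.
\begin{itemize}
\item At most $L$ come from newcomers that belong to $U$.
\item Links to a member $u$ from other newcomers outside $Q_u$ have mean number at most $\epsilon k(L+1)$, by Eq.~(\ref{far}).
\item The remaining links, $Y$ in number, come from inside the cube of the member that receives them.
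\end{itemize}
Apart from probabilities that vanish with $\epsilon$, a final degree of at least $k$ requires $Y\ge k-2L\ge k/2$.

Let $H_r(x)=k|x-x_u|^{-s}$ on $Q_u$ for $u\in U_r$, and $H_r=0$ elsewhere. The sum $\Sigma$ of the conditional probabilities of links of the third kind satisfies
\[
\Sigma\le C\sum_rI_r,\qquad I_r=w_r\int\min(1,H_rR_r^s)\,d\nu .
\]
Here $I_r$ depends only on positions drawn in epoch $r-1$. Also $\int_{\mathbb R^d}\min(1,k|z|^{-s})\,dz=Ck^\theta$. Applying Lemma \ref{holes} to one epoch after another gives
\begin{equation}
\E\exp\Big\{\tfrac12\sum_rI_r\Big\}\le\exp\Big\{Ck^\theta\sum_r|U_r|\Big\}\le e^{2Cc_0k}.
\end{equation}
For small $c_0$, Markov's inequality yields $\Pr(\Sigma>k/8)\le e^{-ck}$. Since $\E e^{Y-(e-1)\Sigma}\le1$, we also have $\Pr(Y\ge k/2,\ \Sigma\le k/8)\le e^{-k/4}$.

Letting $n\to\infty$ and then $\epsilon\to0$ gives $\limsup_n\E P_n(\ge k)\le Ce^{-cL}+e^{-ck}+e^{-k/4}$. $\square$

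\subsection{Lower bound in Theorem \ref{short}}

It suffices to take $k=2^J$. Fix a name $u\in[ne^{-L},2ne^{-L}]$, where $L\le Ck^{1-\theta}$ is specified below. Node $u$ takes part in no merger up to step $n$ with probability $\prod(1-2/N_t)\ge ce^{-2\mu L}$, the product being over merging steps. We show that, given this event, $u$ reaches degree $k$ with probability at least $1/2$ for large $n$. Summing over $u$ then gives $\E P_n(\ge k)\ge ce^{-(1+2\mu)L}$, as required.

Pin $U=\{u\}$, with $\epsilon\le1/8$ much smaller than $e^{-2\mu L}$. Condition on the history up to step $T$, assumed to satisfy (i), and on $u$ never merging. Mergers are then uniform among the other nodes. Write $Q=Q_u$ and $\ell_t=(a_ut)^{-1/d}$. Let $\sigma$ be the first step $\geq T'$ at which Eq.~(\ref{far}) fails. The constants $c,C$ below do not depend on $k$, $\epsilon$ or $\delta$.

\emph{Step 1: the degrees of competitors.} Fix $t\in[u,n]$ and a cube $\Delta\subset\frac12Q$ of side $\ell_t$. For $l\le t$ let $M_l$ be the total degree of the nodes other than $u$ in $\Delta$, set to zero from step $\sigma$ on. The mean number of such nodes born before step $l$ is at most $\Gamma l/t$. This also bounds the probability of the event $O_l$ that there is one. A birth in $\Delta$ adds at most $C/t$ to $\E M_l$. So does a merger, because the absorbed node has bounded mean degree given the absorbing one.

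To bound incoming links, build $R$ from the nodes other than $u$ that were born after step $T$ and are present at step $l$. There are at least $cl$ of them once $l$ exceeds a constant $T''\ge T'$. For integers $M\ge1$ put
\[
I(M)=\Gamma l\int\min\{1,\,MR(x)^s\,{\rm dist}(x,\Delta)^{-s}\}\,d\nu(x),\qquad Z=\sup_{M\ge1}\,[I(M)-M/8]_+ .
\]
Lemma \ref{holes} gives $\E e^{cI(M)}\le e^{CM^\theta}$. As $\theta<1$, it follows that $\E e^{cZ}\le1+\sum_Me^{CM^\theta-cM/8}\le C$.

If the current total degree in $\Delta$ is $M$, then Eq.~(\ref{far}) shows that newcomer $l\neq u$ links into $\Delta$ with probability at most $(\epsilon M+M/8+Z1_{O_l})/l$. By Cauchy--Schwarz, $\E Z1_{O_l}\le C\sqrt{l/t}$. Hence
\begin{equation}
\E M_l\le\Big(1+\frac1{4l}\Big)\E M_{l-1}+\frac C{\sqrt{lt}}+\frac{\Gamma u}{t}\,\delta_{lu}.
\end{equation}
Since $\E M_{T''}=O(1/t)$, iteration gives
\[
\E M_t\le o(1)+C\sum_{l\le t}(t/l)^{1/4}(lt)^{-1/2}+C(u/t)^{3/4}\le C .
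\]
The same bound holds just before node $t$ is placed.

\emph{Step 2: the weight of competitors.} Let $F_t(x)=\sum_{v\ne u}k_v|x-X_v|^{-s}$, and fix $x\in\frac14Q$ and $b\le1$. A competitor lies within distance $b\ell_t$ of $x$ with probability at most $Cb^d$. Nodes farther than $\delta/16$ contribute at most $2t(\delta/16)^{-s}=o(\ell_t^{-s})$. Summing Step 1 over a tiling by cubes shows that the remaining nodes contribute at most $C(b\ell_t)^{-s}$ in mean. Taking $b=A^{-1/(2s)}$ and using Markov's inequality,
\begin{equation}\label{field}
\Pr\big(F_t(x)>A\ell_t^{-s},\ \sigma>t\big)\le CA^{-\theta/2}\qquad(A\ge1).
\end{equation}

\emph{Step 3: doubling the degree.} For a large constant $A$ and $0\le j<J$, put
\[
A_j=A\,2^{(J-j)(1-\theta)/(2\theta)},\qquad L_j=A\,A_j^\theta\,2^{j(1-\theta)}/v_d,\qquad L=\ln2+\sum_jL_j .
\]
Then $L\le C_Ak^{1-\theta}$. Starting at step $u$, divide the time $\ln t$ into consecutive stages of lengths $L_j$.

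In stage $j$, call step $t$ a \emph{trial} if $|X_t-x_u|\le(2^j/A_j)^{1/s}\ell_t$. The $\nu$-measures of these balls sum over the stage to $y_j=(1+o(1))A2^j$. Call a trial \emph{spoiled} if $F_t(X_t)>A_j\ell_t^{-s}$. If $k_u\ge2^j$, an unspoiled trial links to $u$ with probability at least $1/2$. We may realize this with independent fair coins, so that heads forces the link.

The number of trials with heads dominates a sum of independent Bernoulli variables of total mean $y_j/2$. It is thus below $y_j/4$ with probability at most $8/y_j$. By Eq.~(\ref{field}) and $f_t\le\Gamma a_u$, the number of spoiled trials before $\sigma$ exceeds $y_j/8$ with probability at most $CA_j^{-\theta/2}$. Summed over $j$, these probabilities are at most $C/A+CA^{-\theta/2}$. Fix $A\ge16$, independently of $k$, to make this at most $1/4$. Outside these events, and if $\sigma>n$, stage $j$ supplies at least $y_j/8\ge2^j$ links.

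It remains to exclude losses. Two of the first $k$ neighbors of $u$, followed through their own mergers, coalesce with probability at most $\sum_{t>u}Ck^2/t^2=o(1)$. Otherwise, by induction, $k_u\ge2^{j+1}$ from the end of stage $j$ on. The errors from Lemma \ref{pin} are $O(\epsilon e^{2\mu L})$ after conditioning. So $u$ has degree at least $k$ at step $n$ with conditional probability at least $1/2$. $\square$

\subsection{Distance-dependent merging: proof of Theorem \ref{hubs}}

Put $h=\ln n$. Mergers now depend on the network, and the first task is to show that no node and no pair is strongly favored.

\emph{Step 1: removal rates.} Fix $j$, and list the other nodes as $i_1,i_2,\dots$ in order of increasing graph distance from $j$. For $i=i_r$, the $r$ nodes $j,i_1,\dots,i_{r-1}$ lie within distance $2d_{ij}$ of $i$. Hence $p^M_{ij}\le2^{\alpha_M}/r$. Summing over $i$, node $j$ is removed at step $t\le n$ with probability at most $Ch/t$, whatever the network.

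\emph{Step 2: linking probabilities.} Let $r_t=(C_1h^2/t)^{1/d}$, with $C_1$ large. We claim that, with probability $1-o(1)$, at every step $t\le n$ each point of $S$ is within $r_t$ of an existing node.

Only the case $r_t\le{\rm diam}\,S$ needs proof. Cover $S$ by at most $Ct$ balls of radius $r_t/2$ centered in $S$. By convexity, each has $g$-mass $\rho\ge cr_t^d$. Let $Z$ count the nodes in one ball, and let $\gamma=Ch/t$ bound the removal probabilities during steps $[t/2,t]$.

For $0\le z\le1$, a birth multiplies the conditional mean of $(1-z)^Z$ by $1-\rho z$. After a merger that mean is at most
\[
(1-z)^Z+\gamma Zz(1-z)^{Z-1}\le[1-(1-\gamma)z]^Z .
\]
Iterating backwards from $z=1$ through $\lceil1/\gamma\rceil$ steps gives $\Pr(Z=0)\le e^{-c\rho/\gamma}\le n^{-3}$. A union bound proves the claim.

For $s>d$ it follows that $D_t\ge r_t^{-s}$ on $S$, so the probability of linking to $v$ is at most
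\begin{equation}\label{sub}
C\int\min(1,k_vr_t^s|z|^{-s})\,dz\le Ch^2k_v^\theta/t .
\end{equation}
For $s<d$ the kernel is integrable, so $D_t\ge ct$ on $S$ and $\int gD_t\le Ct$. Jensen's inequality gives $\int g/D_t\ge c/t$. The probability of linking to $v$ then lies between $ck_v/t$ and $Ck_v/t$.

From now on, every process is set to zero once a bound already established with probability $1-o(1)$ fails.

\emph{Step 3: pair probabilities.} Let ${\rm dep}(v)$ be the graph distance from $v$ to node $1$, or to the node that has absorbed it. Put $\Psi=\sum_vk_v2^{{\rm dep}(v)}$. Mergers cannot increase $\Psi$. A link to $v$ adds $3\cdot2^{{\rm dep}(v)}$ and has probability at most $Ch^2k_v/t$. Therefore
\[
\E\Psi_t\le C\prod_{l\le t}(1+Ch^2/l)\le e^{Ch^3}.
\]
With probability $1-o(1)$, the diameter thus stays below $Ch^3$ up to step $n$. Then each ordered pair merges at step $t$ with probability at most $\chi/t^2$, where $\chi=Ch^{2+3\alpha_M}$ is taken large enough that Eq.~(\ref{sub}) is also at most $\chi k_v^\theta/t$.

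\emph{Step 4: the case $s>d$.} Put
\[
K=h^{(4+3\alpha_M)/(1-\theta)},\qquad\eta=2h/K,\qquad\Phi=\sum_v(e^{\eta k_v}-1).
\]
Stop when $\Phi_t>t/(8\chi)$. Until then all degrees are at most $\ln(1+n)/\eta\le K$ at the end of a step, and at most $2K$ just after a merger.

A merger raises $\Phi$ by at most $(e^{\eta k_i}-1)(e^{\eta k_j}-1)$, whose mean is at most $\chi\Phi^2/t^2\le\Phi/(8t)$. A birth raises $\Phi$ by $(e^\eta-1)(1+e^{\eta k_v})$. By Eq.~(\ref{sub}), the mean of this is at most
\[
4\eta+2\eta\chi(2K)^\theta\,\Phi/t\le4\eta+\Phi/(8t)
\]
for large $n$, since $\eta\chi K^\theta=O(1/h)$.

As $(1+1/(8t))^2\le t/(t-1)$, the stopped process $\Phi_t/t+\sum_{t<l\le n}4\eta/l$ is a nonnegative supermartingale. Its initial value is at most $C\eta h$. By the maximal inequality, we stop with probability at most $C\chi\eta h\to0$. So all degrees are at most $K$.

\emph{Step 5: the case $s<d$.} At step $\lceil\sqrt n\rceil$ tag a node and mark one of its neighbors. Mark each newcomer that links to the tagged node, until the number $y$ of marks reaches $M=\lceil n^{1/8}\rceil$. The tag and the marks are inherited in mergers. By Step 3, two of these nodes merge with total probability at most $C\chi M^2/\sqrt n=o(1)$. Barring this, the tagged node has degree at least $y$.

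While $y<M$, it increases with probability at least $cy/t$. The mean of $1_{\{y<M\}}/y$ therefore contracts by a factor $1-c/(2t)$ per step, and is at most $Cn^{-c/4}$ at step $n$. Markov's inequality gives $y\ge n^{c'}$ with probability $1-o(1)$, for any $c'<\min(c/4,1/8)$. $\square$

\section{Discussion}

For random merging and $\alpha_A\ge d$, Theorems \ref{critical} and \ref{short} decide whether the degree distribution of a large network has a $q$-exponential tail. At $\alpha_A=d$ it does, with $q=4/3$. Merging changes the amplitude and leaves $q$ fixed. The spatial density drops out entirely, in contrast with the regime $\alpha_A<d$ \cite{FC,J13,balister}.

For $\alpha_A>d$ no $q$ describes the tail. The values $q>1$ fitted there for random merging \cite{TKT}, or without merging \cite{soares,brito}, are effective values for a finite range of degrees. The exponent $1-d/\alpha_A$ predicted in \cite{balister} for pure growth holds at every finite merging rate, and with a moving barycenter. For $\lambda=\infty$, Theorem \ref{short} raises the exponent in the bound of \cite{JW} on the mean distribution from below $(1-\theta)/(2-\theta)$ to $1-\theta$, and shows that this is optimal. The exponent tends to $1$ as $\alpha_A\to\infty$, in line with the suggestion of \cite{MS}.

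Several questions remain open. Theorem \ref{short} concerns ensemble averages, and gives neither the existence of a limit law nor the constant in the exponent. For $\alpha_M>0$, Theorem \ref{hubs} rules out a power law extending to degrees of order $N^c$ when $\alpha_A>d$. It does not determine the tail below its logarithmic cutoff, and it is proved only for bounded placement. The degree distribution with merging at $\alpha_A<d$ is not determined here.

\end{document}
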